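# A short proof of the geometric splitting of the motive of $GL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gant proved an analogue, for the motive of $GL_n$, of Miller's stable splitting of $U(n)$. We prove it by removing the columns of a matrix one at a time. Each removal gives a Gysin triangle, and all the relevant connecting maps vanish for degree reasons. The proof works over every field and with every coefficient ring.

## 1. Introduction

Let $F_m(n)=\{g\in U(n):\operatorname{rank}(g-1)\le m\}$. Miller [Mi] proved that this filtration of $U(n)$ splits stably; see also Crabb [Cr]. Gant [G1] constructed algebraic analogues of its subquotients. They are pointed motivic spaces, defined in §2 below, that fit into cofibre sequences
$$X_m(m,n)\xrightarrow{\ f_m\ }X_m(n)\longrightarrow X_{m+1}(n)\qquad(1\le m\le n),$$
with $X_1(n)\simeq(GL_n,1)$ and $X_{n+1}(n)\simeq *$.

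Write $M$ for the motive and $\widetilde M$ for the reduced motive in $\mathbf{DM}(k,R)$. For $I\subseteq\{1,\dots,n\}$ put
$$R_I=\bigotimes_{i\in I}R(i)[2i-1].$$

**Theorem.** *Let $k$ be any field, $R$ any commutative ring, and $1\le m\le n$.*

**(a)** *There is an isomorphism $\widetilde M(X_m(m,n))\cong\bigoplus_{|I|=m}R_I$.*

**(b)** *The distinguished triangle*
$$\widetilde M(X_m(m,n))\xrightarrow{\ f_{m*}\ }\widetilde M(X_m(n))\longrightarrow\widetilde M(X_{m+1}(n))\xrightarrow{\ [1]\ }$$
*splits in $\mathbf{DM}(k,R)$. Consequently*
$$\widetilde M(GL_n,1)\cong\bigoplus_{m=1}^n\widetilde M(X_m(m,n)).$$

**(c)** *If $k$ is embedded in $\mathbb C$, the complex realization of $f_m$ is, up to homotopy, the inclusion $F_m(n)/F_{m-1}(n)\to U(n)/F_{m-1}(n)$.*

**Previous results.** Gant proved this theorem in characteristic $0$ [G1, §8]. In characteristic $p$ he proved it for $R=\mathbb Z/\ell$ with $\ell\ne p$ prime [G1, §9]. The splitting also appears in his thesis [G2], and I know of no proof other than his. The motivic cohomology of $GL_n$ was computed earlier by Pushin [P] and Williams [W]. An abstract decomposition $M(GL_n)\cong\bigoplus_I R_I$ was also known; see [S, Prop. 4.1]. We use none of these results.

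**What is new.** The proof in [G1] uses:

- the motivic cohomology of Stiefel varieties and a Leray–Hirsch theorem;
- calculations in the motivic Rothenberg–Steenrod spectral sequence;
- known cases of Beilinson–Soulé vanishing;
- the Miller–Crabb splitting, transported by complex realization and, in characteristic $p$, by étale comparison.

Our proof of (a) and (b) needs only homotopy invariance, the Gysin triangle, and the vanishing of $H^{p,q}(k)$ for $p>2q$. It computes no cohomology ring and uses no realization functor. It also removes the restriction in [G1] on $R$ in positive characteristic. Part (c), which is sketched in [G1], is proved independently in §5.

The new step is Lemma 2. We replace Gant's schemes by incidence varieties $\{(Q_\bullet,g):(g-1)V\subseteq Q\}$, where $Q$ is the smallest member of a flag $Q_\bullet$. The locus where one column of $g$ becomes dependent on the others is then, up to an affine space, another variety of the same kind. The resulting recursion is Pascal's rule for the subsets $I$ in (a).

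The surrounding ideas are familiar. The incidence varieties come from the usual resolutions of determinantal varieties. Induction on columns is standard for Stiefel varieties (compare [W]). Splitting triangles by degree is the usual argument with Chow weights (compare [B]).

## 2. Definitions and standard facts

Let $V=k^n$, with basis $e_1,\dots,e_n$. We describe schemes by their points over $k$-algebras. Thus "subspace" means subbundle, and vectors are "independent" if they form a basis of a subbundle.

### Cubes

A *cube* $D$ is a commutative diagram of objects $D_S$, for $S\subseteq\{0,\dots,n\}$, with maps $D_{S'}\to D_S$ for $S\subseteq S'$. Cofibres are always functorial homotopy cofibres. Cubes of motives are taken in the stable $\infty$-category underlying $\mathbf{DM}(k,R)$.

For a cube of pointed spaces or of motives, set $C_0(D)_S=D_S$ and
$$C_{m+1}(D)_S=\operatorname{cofib}\bigl(C_m(D)_{S\cup\{m\}}\to C_m(D)_S\bigr),\qquad S\subseteq\{m+1,\dots,n\}.$$
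So $C_m$ takes cofibres in the directions $0,\dots,m-1$. Since colimits commute with each other, the order of these directions is immaterial, and $C_m$ preserves cofibre sequences of cubes. It also preserves objectwise equivalences and commutes with $\widetilde M$.

### Gant's spaces

An *$S$-flag* $Q_\bullet$ is a chain of subspaces $Q_s\subseteq V$ of rank $s$, indexed by $s\in S\cup\{n\}$. We always write $Q$ for its smallest member.

Let $A_S$ be the scheme parametrizing an $S$-flag, a retraction of each member onto the preceding one, and an automorphism $h$ of $Q$. These schemes form a cube. To forget an intermediate member, compose the two adjacent retractions. To forget $Q$, extend $h$ to the next member by the identity on the kernel of the retraction.

For $S\cup\{n\}=\{n_1<\dots<n_r\}$, this is the scheme $A(n_1,\dots,n_r)$ of [G1, §3]. (Gant writes a chain of split surjections; the flag consists of the images of the sections.) The definition in [G1, §6] reads
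$$X_m(n)=C_m(A_+)_\varnothing,\qquad X_m(m,n)=C_m(A_+)_{\{m\}},$$
and $f_m$, denoted $f^1_m(m,n)$ there, is the natural map from the second to the first.

The map $A_{\{0\}}\to A_\varnothing$ is the inclusion of $1$ in $GL_n$, so $X_1(n)\simeq(GL_n,1)$. Since $A_{S\cup\{n\}}=A_S$, the map $f_n$ is the identity and $X_{n+1}(n)\simeq *$.

### Three standard facts

**(F1) Homotopy invariance** [MV]. A torsor under a vector bundle over a smooth scheme is an $\mathbb A^1$-equivalence.

**(F2) The Gysin triangle.** Let $E$ be a cube of smooth schemes and $Z_\varnothing\subseteq E_\varnothing$ a closed subscheme. Suppose that every scheme-theoretic preimage $Z_S\subseteq E_S$ is empty or smooth of pure codimension $c$. Then there is a cofibre sequence of cubes
$$M(E\smallsetminus Z)\to M(E)\to M(Z)(c)[2c].$$

At each vertex this is homotopy purity [MV, §3, Thm. 2.23] followed by the Thom isomorphism [D, §4]. We recall why both are maps of cubes. By hypothesis the normal bundle $N_S$ is the pullback of $N_\varnothing$. The purity equivalence $E_S/(E_S\smallsetminus Z_S)\simeq\operatorname{Th}(N_S)$ is a zigzag through the deformation to the normal cone, which is functorial in $S$. The Thom isomorphism is induced by the natural map $\operatorname{Th}(N_S)\to (Z_S)_+\wedge\operatorname{Th}(N_\varnothing)$ and the single Thom class $\widetilde M(\operatorname{Th}N_\varnothing)\to R(c)[2c]$.

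**(F3) Vanishing.** If $k$ is perfect, then $\operatorname{Hom}_{\mathbf{DM}(k,\mathbb Z)}(\mathbb Z,\mathbb Z(q)[p])=0$ whenever $p>2q$.

Indeed, by cancellation [V] this group is zero for $q<0$ and equals $H^{p,q}(k,\mathbb Z)$ for $q\ge0$. The latter already vanishes for $p>q$ [MVW, Thm. 3.6].

## 3. Removing one column

For $0\le i\le n$ and $J\subseteq\{1,\dots,i\}$, let $Y_S(i,J)$ be the scheme parametrizing an $S$-flag $Q_\bullet$ and independent vectors $v_{i+1},\dots,v_n\in V$ such that
$$e_j\in Q\quad(j\in J),\qquad\qquad v_j-e_j\in Q\quad(j>i).$$
Forgetting members of the flag makes $Y(i,J)$ a cube.

Let $s$ be the rank of $Q$ and put $V_J=\langle e_j:j\in J\rangle$. If $s<|J|$, then $Y_S(i,J)$ is empty. Otherwise $Y_S(n,J)$ is a flag variety of $V/V_J$, and $Y_S(i,J)$ is open in the vector bundle $Q^{\oplus(n-i)}$ over it. Hence $Y_S(i,J)$ is smooth, of pure dimension
$$\dim Y_S(i,J)=d_S+(s-|J|)(n-s)+(n-i)s,\tag{1}$$
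where $d_S$ is the dimension of the variety of $S$-flags with a given smallest member.

Put $Y=Y(0,\varnothing)$. Regarding $v_1,\dots,v_n$ as the columns of a matrix, we have
$$Y_S=\{(Q_\bullet,g): g\in GL(V),\ (g-1)V\subseteq Q\}.$$

**Lemma 1.** *There is a map of cubes $A\to Y$ that is an $\mathbb A^1$-equivalence at every vertex.*

*Proof.* Given a point of $A_S$, let $q:V\to Q$ be the composite of the retractions. Keep the flag and put $g=1+(h-1)q$. This commutes with forgetting members of the flag.

Let $G_S$ be the scheme of pairs $(Q_\bullet,h)$ with $h\in GL(Q)$. Our map lies over $G_S$, where $Y_S\to G_S$ is given by $h=g|_Q$. The projection $A_S\to G_S$ is a torsor under $\bigoplus\operatorname{Hom}(Q''/Q',Q')$, the sum running over consecutive members $Q'\subset Q''$ of the flag.

An endomorphism $g$ with $(g-1)V\subseteq Q$ preserves $Q$ and is the identity on $V/Q$, so it is invertible exactly when $g|_Q$ is. Hence $Y_S\to G_S$ is a torsor under $\operatorname{Hom}(V/Q,Q)$. Now apply (F1) to both projections. ∎

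**Lemma 2.** *For $1\le i\le n$ and $J\subseteq\{1,\dots,i-1\}$ there is a cofibre sequence of cubes*
$$M\bigl(Y(i-1,J)\bigr)\to M\bigl(Y(i,J)\bigr)\to M\bigl(Y(i,J\cup\{i\})\bigr)(i)[2i].$$

*Proof.* Let $E_S$ parametrize a point of $Y_S(i,J)$ together with an arbitrary vector $v_i\in e_i+Q$. This is a vector bundle of rank $s$ over $Y_S(i,J)$, so $M(E)\simeq M(Y(i,J))$.

Let $Z_S\subseteq E_S$ be the closed subscheme on which $v_i$ vanishes in $V/\langle v_{i+1},\dots,v_n\rangle$. It is the preimage of $Z_\varnothing$, and its complement is $Y_S(i-1,J)$.

On $Z_S$ we have $v_i=\sum_{j>i}t_jv_j$ for a unique $t\in\mathbb A^{n-i}$. Since $v_j\equiv e_j \pmod Q$ for $j>i$, the condition $v_i-e_i\in Q$ is equivalent to
$$e_i-\sum_{j>i}t_je_j\in Q.$$
Let $u_t\in GL(V)$ send this vector to $e_i$ and fix every $e_j$ with $j\ne i$. Then
$$(Q_\bullet,v_i,\dots,v_n)\longmapsto\bigl(t;\ u_tQ_\bullet,\ u_tv_{i+1},\dots,u_tv_n\bigr)$$
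is an isomorphism of cubes
$$Z\;\cong\;\mathbb A^{n-i}\times Y(i,J\cup\{i\}).$$
Its inverse applies $u_t^{-1}$ and then sets $v_i=\sum_{j>i}t_jv_j$.

In particular $Z_S$ is smooth. If it is nonempty, then by (1) its codimension in $E_S$ is
$$s+(n-s)-(n-i)=i,$$
independently of $S$. The lemma follows from (F2) and (F1). ∎

## 4. Proof of (a) and (b)

All our cubes are defined over the prime field $k_0$ of $k$. The functor $\mathbf{DM}(k_0,\mathbb Z)\to\mathbf{DM}(k,R)$ is exact and monoidal, and commutes with taking motives. We may therefore assume that $k$ is perfect and $R=\mathbb Z$.

We have $R_I=R(\sigma)[2\sigma-|I|]$, where $\sigma=\sum_{i\in I}i$. So (F3) gives
$$\operatorname{Hom}(R_I,R_{I'}[1])=0\qquad\text{whenever }|I|\ge|I'|.\tag{2}$$

**Proof of (a).** Fix $m$ and put $P(i,J)=C_m\bigl(M(Y(i,J))\bigr)_{\{m\}}$. By Lemma 1, $P(0,\varnothing)\cong\widetilde M(X_m(m,n))$. It therefore suffices to prove that
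$$P(i,J)\;\cong\bigoplus_{\substack{I\subseteq\{i+1,\dots,n\}\\ |I|+|J|=m}}R_I.\tag{3}$$
We use descending induction on $i$.

For $i=n$, formula (3) says that $P(n,J)$ is $R$ if $|J|=m$ and zero otherwise. Now $P(n,J)$ is the iterated cofibre of the motives of the flag varieties
$$Y_S(n,J)=\{Q_\bullet: V_J\subseteq Q\},\qquad m\in S\subseteq\{0,\dots,m\}.$$
Put $d=|J|$.

- If $d>m$, all these varieties are empty, so $P(n,J)=0$.
- If $d=m$, only the terminal vertex $S=\{m\}$ is nonempty, and it is a point. So $P(n,J)=R$.
- If $d<m$, consider an edge $Y_{S\cup\{d\}}(n,J)\to Y_S(n,J)$ with $d\notin S$. If $\min S<d$, both ends are empty. If $\min S>d$, the extra member $Q_d$ must equal $V_J$. In both cases the edge is an isomorphism. Taking cofibres in direction $d$ first gives $P(n,J)=0$.

Now assume (3) for some $i\ge1$, and let $J\subseteq\{1,\dots,i-1\}$. Applying $C_m(-)_{\{m\}}$ to Lemma 2 and rotating gives a distinguished triangle
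$$P(i,J\cup\{i\})\otimes R_{\{i\}}\longrightarrow P(i-1,J)\longrightarrow P(i,J)\xrightarrow{\ [1]\ }.$$
Consider the subsets $I\subseteq\{i,\dots,n\}$ of size $m-|J|$. By induction, the first term is the sum of the $R_I$ with $i\in I$, and the third term is the sum of those with $i\notin I$. The connecting map is zero by (2). This proves (3) for $i-1$. ∎

**Proof of (b).** We show by descending induction on $m$ that the triangle splits and that
$$\widetilde M(X_m(n))\cong\bigoplus_{|I|\ge m}R_I.$$
This formula holds for $m=n+1$, where both sides are zero. Suppose it holds for $m+1$. By (a), the connecting map of the $m$-th triangle has the form
$$\bigoplus_{|I|\ge m+1}R_I\longrightarrow\bigoplus_{|I'|=m}R_{I'}[1].$$
It is zero by (2). Hence the triangle splits and the formula holds for $m$. Since $X_1(n)\simeq(GL_n,1)$, these splittings together give the decomposition of $\widetilde M(GL_n,1)$. ∎

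## 5. Proof of (c)

Complex realization sends a smooth scheme to its space of complex points and preserves homotopy colimits [DI]. By Lemma 1, it therefore sends $C_m(A_+)$ to $C_m(Y(\mathbb C)_+)$.

Let $K_S\subseteq Y_S(\mathbb C)$ be the subspace on which $g$ is unitary. A unitary $g$ with $(g-1)\mathbb C^n\subseteq Q$ is the identity on $Q^\perp$. Thus $K_S\to Y_S(\mathbb C)$ is a map of fibre bundles over the flag manifold, given on fibres by the homotopy equivalence
$$U(Q)\to GL(Q)\times\operatorname{Hom}(Q^\perp,Q).$$
So we may replace the cube $Y(\mathbb C)$ by $K$.

Let $K_S^m\subseteq K_S$ be the subspace on which $\operatorname{rank}(g-1)\le m$. These are compact real algebraic sets, so $K_S$ has a triangulation in which they are all subcomplexes [BCR, Thm. 9.2.1]. We construct, by induction on $m$, weak equivalences
$$C_m(K_+)_S\longrightarrow K_S/K_S^{m-1},\tag{4}$$
natural in $S\subseteq\{m,\dots,n\}$. For $m=0$ take the identity, with the convention $K_S/\varnothing=(K_S)_+$.

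Suppose (4) has been constructed for $m$, and let $S\subseteq\{m+1,\dots,n\}$. The map that forgets $Q_m$ factors as
$$K_{S\cup\{m\}}/K^{m-1}_{S\cup\{m\}}\longrightarrow K_S^m/K_S^{m-1}\hookrightarrow K_S/K_S^{m-1}.\tag{5}$$
When $g-1$ has rank exactly $m$, the only possible choice of $Q_m$ is its image; this is Miller's observation [Mi]. So the first arrow is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. The second arrow is the inclusion of a subcomplex. Collapsing the cone therefore gives a natural weak equivalence from the mapping cone of (5) to $K_S/K_S^m$. This gives (4) for $m+1$.

Finally take $S=\varnothing$. Then $K_\varnothing=U(n)$ and $K^m_\varnothing=F_m(n)$. So (4) and (5) identify the realization of $f_m$ with the inclusion $F_m(n)/F_{m-1}(n)\to U(n)/F_{m-1}(n)$. ∎
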